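# Exact phase boundaries and a tricritical point for large rotating quantum droplets in an anharmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a two-dimensional quantum droplet in a rotating quadratic-plus-quartic trap, in the limit of a large atom number and a weak trap. We prove that the droplet fills with vortices and that its shape depends on two numbers, a scaled anharmonicity $\alpha$ and a scaled rotation rate $c$. For $\alpha\le 3/2$ the droplet leaves the trap center continuously, exactly at $c=1$, and enters a "mixed" phase that combines vortices with center-of-mass motion. For $\alpha>3/2$ the centered phase ends earlier, with a jump. At the tricritical point $\alpha=3/2$ the displacement grows as $(c-1)^{1/4}$. For large $\alpha$ an annular phase intervenes, and we locate both of its boundaries.

## I. Introduction

The response of a trapped superfluid to rotation depends on the trap and on the sign of the interaction [1]. A quartic term in the potential keeps the atoms confined when the rotation frequency $\Omega$ exceeds the harmonic frequency $\omega$ [2]. A repulsive condensate then develops a vortex lattice, a central hole and finally a giant vortex [3,4]. An attractive condensate can instead move off the axis [5]. For attractive contact interactions this transition has recently been derived rigorously in the limit $\Omega\to\infty$ [6], and analyzed near collapse [7].

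Quantum droplets [8,9] are self-bound, like attractive condensates, but they are also nearly incompressible. Dong and Kartashov found off-center and crescent-shaped droplets in an anharmonic trap [10]. Nikolaou, Kavoulakis and Ögren computed a phase diagram for scaled atom numbers $50\le N\le200$ [11]. They found a mixed phase, in which a displaced droplet carries one or two vortices. The onset of the displacement was continuous for $N=50$ and $100$ and discontinuous for $N=150$ and $200$. At $N=200$ the mixed phase no longer minimized the rotating-frame energy. They later extended the calculation to two order parameters [12].

These studies leave open whether the mixed phase survives in large droplets, where the phase boundaries lie, and what fixes the order of the transition. We answer these questions for large droplets in weak traps, with proofs that concern global minimizers.

The first step reduces the problem to a classical drop with surface tension. That vortex-filled droplets behave classically is known from helium [13]. Our proof adapts the Modica–Mortola method [14], which was applied to rotating immiscible condensates in Ref. [15], and uses a standard vortex-lattice trial state [16].

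The main step is the analysis of the classical problem. For radial potentials, local stability of the centered ball need not imply global optimality [17]. We prove a sharp isoperimetric inequality, Eq. (16), which decides exactly when it does in the present trap. To our knowledge, this inequality and the resulting phase boundaries are new.

Section II defines the model, and Sec. III states and proves the results. Section IV assembles the phase diagram, Sec. V gives numerical scales, and Sec. VI is a summary.

## II. Model

We use the single-order-parameter model and the dimensionless units of Ref. [11]. A ground state minimizes

$$
E=\int\Big[\tfrac12|\nabla\Psi|^2+\tfrac12\omega^2\rho^2\Big(1+\lambda\frac{\rho^2}{a_0^2}\Big)|\Psi|^2+\tfrac12|\Psi|^4\ln\frac{|\Psi|^2}{\sqrt e}-\Omega\Psi^*\hat L\Psi\Big]d^2\rho \tag{1}
$$

subject to $\int|\Psi|^2=N$. Here $a_0^2=1/\omega$ and $\lambda>0$. The quartic confinement ensures that minimizers exist, and they are $C^1$ by elliptic regularity.

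The bulk density is $n_0=e^{-1/2}$, and a free droplet has radius $R=(N/\pi n_0)^{1/2}$. We put $\Psi=\sqrt{n_0}\,\psi(x)$ with $x=\boldsymbol\rho/R$, and write $s=|x|^2$ and $x^\perp=(-x_2,x_1)$. We also define

$$
\varepsilon=\sqrt{\pi/N},\qquad B=\Omega R^2,\qquad U(\nu)=\nu(1-\nu+\nu\ln\nu),\qquad \sigma_0=\int_0^1\sqrt{U(y^2)}\,dy\approx0.21 .
$$

The function $U$ is nonnegative and vanishes only at $0$ and $1$. The two control parameters are

$$
\alpha=\frac{\lambda\omega^3R^5}{2\sqrt{n_0}\,\sigma_0},\qquad c=\frac{\Omega^2-\omega^2}{2\lambda\omega^3R^2}. \tag{2}
$$

Completing the squares in Eq. (1) gives $E=\text{const}+n_0^{3/2}\sigma_0R\,\mathcal E$, where $\int|\psi|^2=\pi$ and

$$
\mathcal E=\frac1{\sigma_0}\int\Big[\frac\varepsilon2|(\nabla-iBx^\perp)\psi|^2+\frac{U(|\psi|^2)}{2\varepsilon}\Big]+\int W|\psi|^2,\qquad W=\alpha(s-c)^2 . \tag{3}
$$

We let $N\to\infty$ with $\alpha>0$ and $c>0$ fixed and with $\Omega R\ln R\to0$. The last condition is automatic when $\lambda$ is fixed, since then $\omega\propto N^{-5/6}$ and $\Omega\propto N^{-3/4}$. The limiting problem is to minimize

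$$
F(\Sigma)=\operatorname{Per}(\Sigma)+\alpha\int_\Sigma(s-c)^2\,d^2x \tag{4}
$$

over planar sets of area $\pi$. We write $\mathbb D=\{s<1\}$ for the centered disc and $A_t=\{t<s<1+t\}$ for the centered annuli. A set is *displaced* if its center of mass is not at the origin.

## III. Results

**Theorem 1.** *In the above limit $\min\mathcal E\to\min F$. Every sequence of ground states has a subsequence with the following properties, for some minimizer $\Sigma$ of $F$.*

1. *$|\psi|^2\to1_\Sigma$ in $L^1$, and $L/N=(1+o(1))\,B\,\pi^{-1}\!\int_\Sigma s$.*
2. *For any circle of radius $r$ contained in $\Sigma$, there are concentric circles of radii $r_N\to r$ on which $\psi$ has no zeros and has winding number $(1+o(1))Br^2$.*

*Moreover, $B^2\ge4\sigma_0\alpha c\sqrt{N/\pi}$, so these winding numbers diverge.*

The droplet is thus filled with vortices at the Feynman density, and a displaced $\Sigma$ is a mixed state.

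**Theorem 2.** *For each $\alpha>0$ there is $c_*\in[\frac12,1]$ such that $\mathbb D$ is the only minimizer of $F$ for $c<c_*$ and is not a minimizer for $c>c_*$.*

*(a) If $\alpha\le3/2$, then $c_*=1$, and $\mathbb D$ is the only minimizer at $c=1$. For $c>1$ every minimizer is displaced. As $c\downarrow1$ the minimizers tend to $\mathbb D$, and the distance $d$ from the origin to the midpoint of their symmetry axis obeys*

$$
c-1=\Big(1-\frac{2\alpha}3\Big)d^2+O(d^4)\quad(\alpha<\tfrac32),\qquad c-1=\frac{15}4d^4+O(d^5)\quad(\alpha=\tfrac32). \tag{5}
$$

*(b) If $\alpha>3/2$, then $c_*<1$. The moment $\int_\Sigma s$, and hence the angular momentum, jumps at $c_*$.*

*(c) If $\alpha\ge60$, then*

$$
c_*=\frac12+\min_{t>0}\Big[\frac t2+\frac{\sqrt t+\sqrt{1+t}-1}{\alpha t}\Big], \tag{6}
$$

*and every minimizer is an annulus for $c_*<c\le(\alpha-9)^2/576$.*

*(d) For any $\alpha$, every minimizer is displaced when $c\ge(\alpha+66)^2/576$.*

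### A. The limit of large $N$

We first prove Theorem 1. Equation (2) and $\Omega^2\ge\Omega^2-\omega^2$ give $\varepsilon B^2\ge4\sigma_0\alpha c$. The assumption on $\Omega$ gives $\varepsilon B\ln(1/\varepsilon)\to0$.

*Upper bound.* Let $\Sigma$ minimize $F$. It is smooth and bounded (Sec. III B). Take a monotone Lipschitz profile $f_0$ that rises from $0$ to $1$ on a bounded interval and has $\frac12\int[f_0'^2+U(f_0^2)]$ arbitrarily close to $\sigma_0$. Evaluate it at $\varepsilon^{-1}$ times the signed distance to $\partial\Sigma$, with a bounded shift that makes the mass equal to $\pi$. The resulting function $f$ has limiting energy arbitrarily close to $F(\Sigma)$ if the vector potential is omitted [14].

Let $\Lambda$ be a square lattice with cell area $\pi/B$, and let $h$ be a periodic solution of $\Delta h=2\pi\sum_{y\in\Lambda}\delta_y-2B$. Then $Bx^\perp+\nabla^\perp h$ is the gradient of a phase $\chi$ defined modulo $2\pi$, and $|\nabla h|\le C/\operatorname{dist}(x,\Lambda)$. Put

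$$v=\min\{1,\operatorname{dist}(x,\Lambda)/\varepsilon\}\,e^{i\chi}.$$

On the support of $f$ we have $\int|(\nabla-iBx^\perp)v|^2\le CB\ln(1/\varepsilon)$, and $|v|<1$ only on an area $O(B\varepsilon^2)$. Replacing $f$ by $fv$, renormalizing and restoring the vector potential therefore raises the energy by $o(1)$. Hence $\limsup\min\mathcal E\le\min F$.

*Lower bound.* For a ground state put $f=|\psi|$ and $j=\operatorname{Im}\psi^*\nabla\psi$, and define

$$J=\int f^{-2}|j-Bx^\perp f^2|^2,\qquad \Phi(f)=\int_0^f\sqrt{U(y^2)}\,dy.$$

Splitting the kinetic energy into its amplitude and phase parts gives

$$
\mathcal E\ge\frac1{\sigma_0}\int|\nabla\Phi(f)|+\int Wf^2+\frac{\varepsilon J}{2\sigma_0}.
$$

We also have $\int U(f^2)=O(\varepsilon)$. By compactness in $BV$, a subsequence of $f$ converges almost everywhere to an indicator function $1_\Sigma$. Since $U$ grows superlinearly and $\int Wf^2$ is bounded, $f^2\to1_\Sigma$ in $L^1$, also with the weight $s$. In particular $|\Sigma|=\pi$.

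Lower semicontinuity and the upper bound now show that $\Sigma$ minimizes $F$ and that $\varepsilon J\to0$. Hence $J=o(B^2)$. The formula for $L/N=\pi^{-1}\int x^\perp\!\cdot j$ follows from the Cauchy–Schwarz inequality.

*Winding numbers.* Let $K\subset\Sigma$ be compact. Lower semicontinuity on the complement of $K$ already accounts for all of $\operatorname{Per}(\Sigma)$, so $\int_K|\nabla\Phi(f)|\to0$. By Fubini's theorem we can choose $r_N\to r$ so that the integrals of

$$|\nabla\Phi(f)|,\qquad|f^2-1|,\qquad B^{-2}f^{-2}|j-Bx^\perp f^2|^2$$

along the corresponding circles all tend to zero. The first two give $f\to1$ uniformly on these circles. The third shows that the winding number $(2\pi)^{-1}\oint f^{-2}j\cdot dx$ equals $Br_N^2+o(B)$. ∎

### B. The possible shapes

We use standard facts about volume-constrained perimeter problems [18,19]. A minimizer of $F$ exists and has a smooth boundary. Its curvature $k$, taken positive for a disc, satisfies

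$$
k=\mu-W \tag{7}
$$

for a constant $\mu$. Let $n$ be the outward normal, let a prime denote the arc-length derivative, and put $p=x\cdot n$ and $q=x\cdot x'$. The second variation satisfies

$$
Q(\xi)=\oint\big[\xi'^2-k^2\xi^2+4\alpha(s-c)p\,\xi^2\big]dl\ge0\qquad\text{whenever }\oint\xi\,dl=0. \tag{8}
$$

At the farthest point of any component of $\Sigma$ we have $k>0$, so $\mu>W$ there. Hence $\mu>0$ and $\Sigma$ is bounded.

The dilation identity $2\pi\mu=\operatorname{Per}(\Sigma)+\int_\Sigma(2W+x\cdot\nabla W)$ makes this bound locally uniform in $(\alpha,c)$. Minimizers are then uniform almost-minimizers of the perimeter. For such sets, $L^1$ convergence implies Hausdorff convergence of the boundaries [18, Chap. 21].

**Lemma 1.** *A minimizer is $\mathbb D$, an annulus $A_t$ with $t\le c\le1+t$, or a displaced set. In the last case its outer boundary is one curve $C$, symmetric about a line through the origin. Along each half of $C$, $s$ increases from $s_1<c$ to $s_2>c$. A minimizer has at most one hole, which is a centered disc, and it has none if $\alpha c^{5/2}\le25\sqrt5/16\approx3.49$.*

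*Proof.* We use a nodal argument, as in Ref. [20]. On the boundary,

$$s'=2q,\qquad p'=kq,\qquad q'=1-kp,\qquad q''=[4\alpha(s-c)p-k^2]\,q.$$

On any boundary curve other than a centered circle, $q$ therefore has simple zeros. They divide the curve into an even number of arcs.

Suppose that there are at least four such arcs in total. Combine the restrictions of $q$ to two of them into a function $\xi$ of zero mean. Then $Q(\xi)=0$, so $\xi$ minimizes $Q$ and must be smooth. But $\xi$ has a corner, which is a contradiction.

There is thus at most one such curve $C$, and it consists of two arcs. Uniqueness for the differential equation (7) makes them mirror images. If $c\notin(s_1,s_2)$, then $k$ would have only two extrema, contrary to the four-vertex theorem [21].

The curve $C$ cannot bound a hole. Otherwise $k<0$ at its farthest point, so $\mu<W(s_2)$. This is impossible, because $W$ increases for $s>c$ and $\mu>W$ at the farthest point of $\Sigma$.

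On a centered circle, insert the cosine of the polar angle into Eq. (8). This gives $(s-c)p\ge0$. Circles with liquid on the inside thus have $s\ge c$, and circles with liquid on the outside have $s\le c$. Liquid and vacuum alternate along rays, so only the listed configurations remain.

Each circle $|x|^2=s\in(s_1,s_2)$ meets the interior of $C$ in one arc, centered on the ray through the farthest point. Hence the set is displaced.

Finally, Eq. (7) shows that a hole of radius $b\le\sqrt c$ needs $\alpha b(c-b^2)^2>1$. The left side is at most $16\alpha c^{5/2}/(25\sqrt5)$. ∎

### C. The energy of a displaced droplet

On $C$ we have $dp/ds=k/2$, so $p$ is a cubic polynomial in $s$. This first integral is classical [22]. We compare $C$ with the circle that has the same nearest and farthest points.

Define $r,d>0$ by $p(s_2)=r+d$ and $p(s_1)=r-d$, so that $s_{1,2}=(r\mp d)^2$. The comparison circle has radius $r$, and its center is at distance $d$ from the origin. On it, for $0\le\theta\le\pi$,

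$$
s=r^2+d^2+2rd\cos\theta,\qquad x\cdot n=p_0=r+d\cos\theta,\qquad q_0=\sqrt{s-p_0^2}=d\sin\theta. \tag{9}
$$

The cubic $p-p_0$ vanishes at $s_1$ and $s_2$, and its two highest coefficients are fixed by Eq. (7). With $\eta=c-r^2-d^2$, this gives

$$
p=p_0+q_0^2\,g,\qquad g=\beta\cos\theta-\gamma,\qquad\beta=\tfrac43\alpha r^3d,\qquad\gamma=2\alpha r^2\eta, \tag{10}
$$

$$
\mu=\frac1r+\alpha\Big(\eta^2+\frac43r^2d^2\Big). \tag{11}
$$

Put $X=p_0g$ and $Y=\sqrt s\,|g|$. Then $s-p^2=q_0^2\Gamma$, where

$$\Gamma=1-2X-q_0^2g^2=(1-X)^2-Y^2.$$

Since $q$ vanishes only at the ends of each arc, and does so simply, $\Gamma>0$ on $[0,\pi]$. In particular $X<1/2$. We define

$$
\varphi=\frac2{1-X+\sqrt\Gamma},\qquad H=\tfrac12g\varphi\,(1+\Gamma^{-1/2}),\qquad\langle\,\cdot\,\rangle=\frac1\pi\int_0^\pi\cdot\;d\theta.
$$

Direct substitution gives

$$
1-X-\sqrt\Gamma=\tfrac12sg^2\varphi,\qquad p\,\Gamma^{-1/2}-p_0=sH. \tag{12}
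$$

**Lemma 2.** *For a displaced minimizer,*

$$
\langle H\rangle=0,\qquad0<3\eta<2rd. \tag{13}
$$

*If it has no hole, then also*

$$
1-r^2=r\langle sH\rangle, \tag{14}
$$

$$
\frac{F(\Sigma)}\pi=2r+\alpha r^2\Big(\eta^2+r^2\eta+r^2d^2+\frac{r^4}3\Big)+\mu(1-r^2)-rd^2\langle g^2\varphi\sin^2\theta\rangle. \tag{15}
$$

*Proof.* On a half of $C$, traversed with $s$ increasing,

$$dl=\frac{ds}{2\sqrt{s-p^2}},\qquad k\,dl=d\arcsin\frac p{\sqrt s}+\frac ps\,dl.$$

The same holds on the comparison circle with $p_0$ in place of $p$. Both half curves turn through $\pi$, and the end values of the arcsine agree. Hence $\oint(x\cdot n)\,dl/s$ is the same for the two curves. By Eq. (12), this says that $\langle H\rangle=0$.

The ratio $H/g$ is positive, so $g$ changes sign and $3|\eta|<2rd$. This ratio also increases with both $X$ and $Y$.

Suppose that $\eta\le0$ and $\theta<\pi/2$. The values of $g$, $p_0$ and $s$ at $\theta$ are then at least as large as their absolute values at $\pi-\theta$, strictly so for $s$. Hence $H(\theta)>|H(\pi-\theta)|$, which contradicts $\langle H\rangle=0$. This proves Eq. (13).

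Equation (14) follows by subtracting the areas $\frac12\oint x\cdot n\,dl$ enclosed by the two curves.

For Eq. (15), apply the divergence theorem to the smooth field $[p(s)-p(0)]x/s$, whose divergence is $\mu-W$. For the region enclosed by either curve,

$$
\operatorname{Per}+\int(W-\mu)=\oint\Big[1-\frac{p(s)\,x\cdot n}s\Big]dl+p(0)\oint\frac{x\cdot n}s\,dl .
$$

The last term is the same for both curves. The value for $C$ minus the value for the circle is therefore

$$
\int_{s_1}^{s_2}q_0\big[\sqrt\Gamma-(1-X)\big]\frac{ds}s=-\pi rd^2\langle g^2\varphi\sin^2\theta\rangle .
$$

The first two terms of Eq. (15) are the energy of the comparison disc divided by $\pi$. The third accounts for the difference in area. ∎

### D. $\alpha=3/2$

**Proposition.** *Every planar set $\Sigma$ of area $\pi$ satisfies*

$$
\operatorname{Per}(\Sigma)+\frac32\int_\Sigma(|x|^2-1)^2\,d^2x\ge\frac{5\pi}2, \tag{16}
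$$

*with equality only for $\Sigma=\mathbb D$.*

*Proof.* Take $\alpha=3/2$ and $c=1$, so that $F(\mathbb D)=5\pi/2$. By Lemma 1, any other minimizer is displaced and has no hole. We show that its energy would exceed $5\pi/2$.

Put $\delta=d^2$ and $z=\delta+\eta=1-r^2$. Now $\beta=2r^3d$, $\gamma=3r^2\eta$, and $\eta>0$. Equations (11) and (15) give

$$
\frac F\pi-\frac52=\Big(r+\frac1r-2\Big)+\frac32\delta^2-z\delta+z^3-2\delta z^2-T_1,\qquad T_1=r\delta\langle g^2\varphi\sin^2\theta\rangle.
$$

The series $r+1/r-2=\frac14z^2+\frac14z^3+\frac{15}{64}z^4+\cdots$ has nonnegative coefficients. Hence $F/\pi-5/2\ge T_0-T_1$, where

$$
T_0=r^2\Big[\frac{(\delta-\eta)^2}4+\frac{\delta^2}2\Big]+\frac32z\eta^2+\frac{15}{64}z^4 .
$$

It remains to prove that $T_1<T_0$. We use the averages

$$\langle\sin^2\theta\rangle=\tfrac12,\qquad\langle\sin^2\theta\cos^2\theta\rangle=\tfrac18,\qquad\langle\sin^2\theta\cos^4\theta\rangle=\tfrac1{16}.$$

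*Step 1: the case $d>r$.* Since $X<1/2$, we have $\varphi<4$, and so $T_1\le2r^7\delta^2+18r^5\delta\eta^2$.

Here $r^2<1/2$, so the first term is less than $r^2\delta^2/2$. Also $\eta<1-2r^2$, and $18r^5(1-2r^2)<2/5$, the maximum being at $r^2=5/14$. The second term is therefore less than

$$\tfrac25z\eta\le\tfrac32z\eta^2+\tfrac2{75}z.$$

Because $z>1/2$, we have $\frac2{75}z<\frac{15}{64}z^4$. Thus $T_1<T_0$.

From now on $d\le r$, so that $p_0\ge0$.

*Step 2: pointwise bounds on $\varphi$.* Where $g\le0$ we have $X\le0$, and we use the identity

$$
\varphi=1+X+\frac{X^2}{1-X}+\frac{Y^2}{(1-X)(1-X+\sqrt\Gamma)^2}.
$$

If $\Gamma\ge1$, the last two terms are at most $Y^2$ and $Y^2/4$. If $\Gamma<1$, then $Y^2>2|X|+X^2$, and they are at most $Y^2/4$ and $Y^2$. In both cases $\varphi\le1+X+\frac54Y^2$.

Where $g>0$ we have $\cos\theta>0$. Since $\gamma>0$, we also have $g\le g(0)\cos\theta$. Hence

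$$0\le X\le Y\le Y_0\cos\theta,\qquad Y_0=(r+d)\,g(0)\le(r+d)\beta.$$

The condition $\Gamma(0)>0$ gives $Y_0<1/2$.

The power series of $\varphi$ in $X$ and $Y^2$ has nonnegative coefficients. Replacing $X$ by $Y$ in all terms beyond $1+X$ gives

$$
\varphi\le1+X+\tfrac54Y^2+\varrho(Y),\qquad\varrho(Y)=\frac{2(1-Y-\sqrt{1-2Y})}{Y^2}-1-Y-\tfrac54Y^2 .
$$

The series of $\varrho$ starts at $Y^3$ and has nonnegative coefficients, so $\varrho(Y)\le(2Y_0)^2\varrho(\frac12\cos\theta)$. An elementary integration gives

$$
\frac1\pi\int_0^{\pi/2}\varrho(\tfrac12\cos\theta)\sin^2\theta\cos^2\theta\,d\theta=\frac{987}{512}+\frac{91-128\sqrt2}{15\pi}=0.01746\ldots<\frac9{512}.
$$

The contribution of $\varrho$ to $T_1$ is therefore at most $\frac98(r+d)^2r^{13}\delta^3$. Since $r^2+d^2<1$,

$$(r+d)^2r^3\le1+2d(1-d^2)^2<\tfrac85.$$

So this contribution is less than $\frac95r^{10}\delta^3$.

*Step 3: averaging.* The remaining terms are

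$$
\begin{aligned}
r\delta\langle g^2\sin^2\theta\rangle&=\tfrac12r^7\delta^2+\tfrac92r^5\delta\eta^2,\\
r\delta\langle p_0g^3\sin^2\theta\rangle&=-\tfrac92r^{10}\delta^2\eta-\tfrac{27}2r^8\delta\eta^3+\tfrac12r^{10}\delta^3+\tfrac{27}4r^8\delta^2\eta^2,\\
r\delta\langle sg^4\sin^2\theta\rangle&=(1-\eta)\big(r^{13}\delta^3+27r^{11}\delta^2\eta^2+\tfrac{81}2r^9\delta\eta^4\big)-12r^{13}\delta^3\eta-54r^{11}\delta^2\eta^3 .
\end{aligned}
$$

We bound $1-\eta$ by $1$ and multiply the last line by $5/4$. The terms in $\delta^3$, including that of Step 2, add up to less than $\frac{15}4r^{10}\delta^3$.

The terms of degree four and five in $(\delta,\eta)$ add up to $r^8\delta\eta M$, with

$$
M=\tfrac{27}4(1+5r^3)\delta\eta-15r^5\delta^2-\tfrac{27}2\eta^2\big(1-\tfrac{15}4r\eta+5r^3\delta\big).
$$

By Eq. (13), $r^2\delta>\frac94\eta^2$. The last bracket is thus at least $1-\frac{15}4r\eta(1-3\eta)\ge\frac{11}{16}$. Using $15r^5\delta^2+9\eta^2\ge23r^3\delta\eta$, we obtain $M\le18\delta\eta$.

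With $u=r^5$, we conclude that

$$
T_1<\tfrac12r^7\delta^2+\tfrac92u\delta\eta(\eta-u\delta)+\tfrac{15}4u^2\delta^3+18r^8\delta^2\eta^2. \tag{17}
$$

*Step 4: positivity.* Convexity of $y^{5/2}$ gives $1-u\ge\frac52r^3z$. Together with $u(1-u)\le\frac14$, this implies

$$
r^2-r^7\ge\tfrac52uz,\qquad r^2\ge10u^2z,\qquad18r^8\le\frac{36\,u(1-u)}{5z}.
$$

Insert these bounds into the difference of $T_0$ and Eq. (17), and drop the term in $z^4$. Write $u=u^2+u(1-u)$, and multiply $\frac32z\eta^2$ by $u^2+2u(1-u)\le1$. This gives

$$T_0-T_1>u^2C_1+u(1-u)C_0,$$

where

$$
\begin{aligned}
C_1&=\tfrac52z(\delta-\eta)^2+\tfrac54z\delta^2+\tfrac32z\eta^2+\tfrac92\delta\eta(\delta-\eta)-\tfrac{15}4\delta^3,\\
C_0&=\tfrac54z\delta^2+3z\eta^2-\tfrac92\delta\eta^2-\tfrac{36}5\,\delta^2\eta^2/z .
\end{aligned}
$$

Substituting $z=\delta+\eta$ gives

$$
\begin{aligned}
C_1&=\eta\big(\tfrac{13}4\delta^2-\tfrac{11}2\delta\eta+4\eta^2\big),\\
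zC_0&=\big(\tfrac54\delta^4+3\eta^4\big)+\big(\tfrac52\delta^3\eta+\tfrac32\delta\eta^3\big)-\tfrac{149}{20}\delta^2\eta^2 .
\end{aligned}
$$

The quadratic form in $C_1$ has negative discriminant, so $C_1>0$. Each bracket in $zC_0$ is at least $\sqrt{15}\,\delta^2\eta^2$, and $2\sqrt{15}>149/20$, so $C_0>0$. ∎

### E. $\alpha\le3/2$

We now prove Theorem 2. For $\Sigma\ne\mathbb D$ we have $\int_\Sigma s>\int_{\mathbb D}s$, so $F(\Sigma)-F(\mathbb D)$ decreases strictly with $c$. For $c\le1/2$ the disc minimizes both terms of $F$. For $c>1$ it violates Eq. (8), as shown in the proof of Lemma 1. This proves the existence of $c_*\in[\frac12,1]$.

At $c=1$, the difference $F(\Sigma)-F(\mathbb D)$ is affine in $\alpha$. It is nonnegative at $\alpha=0$ by the isoperimetric inequality, and positive at $\alpha=3/2$ by the Proposition. Hence $\mathbb D$ is the only minimizer for $0<\alpha\le3/2$ and $c\le1$.

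For $c>1$ we must exclude annuli. Their energy is

$$
F(A_t)/\pi=2(\sqrt t+\sqrt{1+t})+\alpha\big[(t+\tfrac12-c)^2+\tfrac1{12}\big], \tag{18}
$$

which is stationary when

$$
\alpha(2c-1-2t)=t^{-1/2}+(1+t)^{-1/2}. \tag{19}
$$

As a competitor, take the sector of $\{|s-c|<h\}$ with opening angle $\pi/h$, where $\frac12<h\le c$. It has area $\pi$ and energy

$$
F/\pi\le2\sqrt c/h+h/\sqrt c+\alpha h^2/3. \tag{20}
$$

A minimizing annulus has $c\le1+t$, so Eq. (19) gives $\alpha>2/\sqrt{1+t}$ and hence $t>7/9$. Its energy divided by $\pi$ then exceeds the bound (20) with $h=1$ by at least $2\sqrt t-1-\alpha/4>0$. This is a contradiction, so all minimizers are displaced.

As $c\downarrow1$ the minimizers converge to the only minimizer at $c=1$. Thus $r\to1$ and $d\to0$, and there is no hole. By Eq. (13), $g=O(d)$. Since $Y^2=X^2+O(d^4)$,

$$
H=g+\tfrac32p_0g^2+\tfrac52p_0^2g^3+\tfrac{35}8p_0^3g^4+O(d^5).
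$$

Equations (13) and (14) first give $\gamma=O(d^2)$ and $1-r=O(d^2)$, and then

$$
\begin{aligned}
\gamma&=\tfrac34r\beta^2+\tfrac32\gamma^2-\tfrac32d\beta\gamma-\tfrac{15}4\beta^2\gamma+\tfrac{15}8d\beta^3+\tfrac{105}{64}\beta^4+O(d^5),\\
1-r^2&=r^2d\beta-3d\beta\gamma+\tfrac98d^2\beta^2+\tfrac{15}8d\beta^3+O(d^5).
\end{aligned}
$$

Hence $\eta=\frac23\alpha d^2+O(d^4)$ and $1-r^2=\frac43\alpha d^2+O(d^4)$. For $\alpha=3/2$ the next order is

$$
\eta=d^2-\tfrac{19}4d^4+O(d^5),\qquad1-r^2=2d^2-\tfrac{17}2d^4+O(d^5).
$$

Since $c=r^2+d^2+\eta$, Eq. (5) follows. This proves part (a).

### F. $\alpha>3/2$

At $c=1$, take the ellipse centered at $(\sqrt\tau,0)$ with semiaxes $e^{-\tau}$ along $x_1$ and $e^{\tau}$ along $x_2$. It satisfies

$$\operatorname{Per}=2\pi+\tfrac32\pi\tau^2+O(\tau^4),\qquad\int(s-1)^2=\tfrac\pi3-\pi\tau^2+O(\tau^3).$$

For small $\tau$ its energy is below that of $\mathbb D$. The same then holds for $c$ slightly below $1$, so $c_*<1$. In particular, the constant $3/2$ in Eq. (16) is the largest for which the disc is optimal.

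Suppose that minimizers at $c_j\downarrow c_*$ had $\int_\Sigma s\to\int_{\mathbb D}s$. They would converge to $\mathbb D$ in $L^1$, and their boundaries would converge to the unit circle. But by Lemma 1 each has a boundary point with $s\le c_j$, and $c_j\to c_*<1$. This contradiction proves part (b).

### G. Large $\alpha$ and large $c$

Let $\alpha\ge60$.

*The range $c\le0.65$.* Suppose that a minimizer is displaced, and put $w=s_2-c$. The area constraint gives $s_2>1$, so $w>0.35$. Since $\eta>0$, the interval $[c-w,c+w]$ lies in $[s_1,s_2]$. Using $|p|\le\sqrt s$ and $\mu>\alpha w^2$, we find

$$
2\sqrt c\ge p(c+w)-p(c-w)=\mu w-\tfrac13\alpha w^3>\tfrac23\alpha w^3 .
$$

This gives $w^3<0.041<0.35^3$, a contradiction.

Only the disc and the annuli compete in this range. By Eq. (18), some annulus has lower energy than the disc exactly when $c$ exceeds the right side of Eq. (6). Taking $t=1/9$ shows that this value is below $0.62$. This proves Eq. (6).

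*The range $0.65\le c\le(\alpha-9)^2/576$.* Here Eq. (19) has a solution $t>1/9$. It satisfies $\alpha t^{3/2}>2$ and $0<c-t-\frac12<\frac1{30}$. Put

$$\mu=W(t)-t^{-1/2}=W(1+t)+(1+t)^{-1/2}.$$

We show that $A_t$ is the only minimizer of $G(\Sigma)=F(\Sigma)-\mu|\Sigma|$ among sets of any area.

Let $m$ be the angular average of $1_\Sigma$. Convexity of the total variation and the coarea formula give $G(\Sigma)\ge\int_0^1G(\{m>y\})\,dy$. It therefore suffices to consider axisymmetric sets.

In an axisymmetric minimizer, each inner edge lies at a local minimum of $I_+$ and each outer edge at a local minimum of $I_-$, where

$$I_\pm(s)=\sqrt s\pm\tfrac12\int_0^s(\mu-W).$$

The derivative $dI_-/ds$ is convex. The derivative $dI_+/ds$ is positive near zero and has a negative third derivative, so it has at most three zeros. Each of $I_\pm$ thus has at most one local minimum at positive $s$. The bounds on $t$ show that the second derivatives are positive at the critical points $t$ and $1+t$, so these are the minima.

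The only candidates are the empty set, the disc $\{s<1+t\}$ and $A_t$. For these,

$$
\begin{aligned}
G(\{s<1+t\})-G(A_t)&\ge\pi\big(\tfrac12\alpha t^2-\sqrt t\big)>0,\\
G(A_t)/\pi&=2(\sqrt t+\sqrt{1+t})-\tfrac\alpha6+\tfrac12\big[t^{-1/2}-(1+t)^{-1/2}\big]\\
&<4\sqrt c-\tfrac\alpha6+\tfrac32\le0 .
\end{aligned}
$$

This proves part (c).

*Large $c$.* Let $\alpha$ be arbitrary and $Z=24\sqrt c-\alpha\ge66$. Then $c>1$, so the disc is excluded. A minimizing annulus would have $t\ge c-1$, and hence

$$F/\pi\ge4\sqrt c-4/\sqrt c+\alpha/12.$$

In Eq. (20) take $h=(1+\nu)/2$ with $\nu=Z/(72\sqrt c)$. The sector energy minus the annulus energy, divided by $\pi$, is at most

$$
-\frac{Z\nu}6+6\sqrt c\,\nu^2+\frac5{\sqrt c}=\frac{5-Z^2/864}{\sqrt c}<0 .
$$

This proves part (d) and completes the proof of Theorem 2. ∎

## IV. General picture – Phase diagram

In the original variables, $c=1$ and $\alpha=3/2$ correspond to

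$$
\Omega_c^2=\omega^2\Big(1+2\lambda\frac{R^2}{a_0^2}\Big),\qquad N_{\rm tc}=\frac\pi{\sqrt e}\Big(\frac{3\sigma_0}{e^{1/4}\lambda\omega^3}\Big)^{2/5}. \tag{21}
$$

The phases met as $\Omega$ increases are as follows.

| Range of $\alpha$ | End of the centered phase | Next phase |
|---|---|---|
| $\alpha<3/2$ | continuous, at $c=1$, with $d\propto(c-1)^{1/2}$ | mixed, for all $c>1$ |
| $\alpha=3/2$ | tricritical, at $c=1$, with $d\propto(c-1)^{1/4}$ | mixed, for all $c>1$ |
| $3/2<\alpha\le3.49$ | discontinuous, at $c_*<1$ | mixed, without a hole |
| $3.49<\alpha<60$ | discontinuous, at $c_*<1$ | mixed or annular |
| $\alpha\ge60$ | discontinuous, at $c_*=\frac12+\frac32\alpha^{-2/3}+O(\alpha^{-1})$ | annular up to $\sqrt c=\alpha/24+O(1)$, then mixed |

The tricritical point has a simple origin. A rigid displacement at $c=1$ costs $\pi\alpha d^4$. The displaced droplet can recover $\frac23\pi\alpha^2d^4$ by flattening along the trough of the potential. The two terms balance at $\alpha=3/2$, and Eq. (16) shows that no distant shape takes over first.

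In this limit every displaced ground state is a mixed state. For fixed $\lambda$ its circulation grows as $N^{1/4}$, so the vortex-free displaced phase is absent. This does not conflict with the loss of the mixed phase at $N=200$ in Ref. [11], because there the trap is held fixed as $N$ grows.

The annulus also contains vortices throughout its width. Its hole appears with a finite radius, approximately $\alpha^{-1/3}R$. In the Thomas–Fermi theory of a single-component condensate the hole opens continuously [3].

Several questions remain open. We have not computed $c_*$ for $3/2<\alpha<60$, or located the point where the three phases meet. We have not excluded a hole in a displaced droplet when $\alpha c^{5/2}>25\sqrt5/16$. Theorem 1 gives no rate of convergence, and it counts circulation without showing that the vortices are singly quantized. The orders of the transitions refer to the limit $N\to\infty$.

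## V. Experimental relevance

For the trap of Ref. [11], $\omega=\lambda=0.05$, the values $N=50$, $100$, $150$ and $200$ correspond to $\alpha\approx0.07$, $0.4$, $1.0$ and $2.2$. Equation (21) gives $N_{\rm tc}\approx170$. This is roughly $9\times10^3$ atoms for the scattering lengths considered there.

Reference [11] finds that the order of the transition changes between $N=100$ and $150$. For $N=50$ it finds the threshold $\Omega\approx0.0541$, while Eq. (21) gives $0.0532$. Those droplets hold only a few vortices, so these comparisons are indicative and lie outside the proven limit. They suggest that the tricritical behavior occurs at accessible sizes. It could be detected by imaging the droplet's position as a function of $\Omega$.

## VI. Summary

A large quantum droplet in a weak rotating anharmonic trap is a vortex-filled capillary drop, governed by the two parameters of Eq. (2). We proved that it leaves the trap center continuously, at the frequency in Eq. (21), precisely when $\alpha\le3/2$, and that it then enters the mixed phase. The endpoint $\alpha=3/2$ is tricritical, and beyond it the centered phase ends with a jump. For $\alpha\ge60$ the droplet first opens a hole, at the threshold of Eq. (6), and becomes displaced at $\sqrt c=\alpha/24+O(1)$.
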